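\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}[1]{\mathcal{D}^{1,#1}_0(\R^N)}
\newcommand{\Sp}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Optimal solvability conditions for singular\\ convective elliptic systems in $\R^N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the exponents for which a quasilinear elliptic system in $\R^N$, with singular and gradient-dependent reactions, has a positive weak solution for every choice of the weights in given Lebesgue spaces. Existence comes from a Calder\'on--Zygmund estimate for singular inequalities, and non-existence from lower bounds for the gradient of supersolutions. Regularity and decay of the solution are also discussed.
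\end{abstract}

\section{Introduction and main result}
Let $N\geq 2$ and $1<p_1,p_2<N$. We look for pairs $u=(u_1,u_2)$ such that
\begin{equation}\label{prob}\tag{${\rm P}$}
\left\{
\begin{alignedat}{2}
-\Delta_{p_1}u_1&=f_1(x,u,\nabla u)\;\;&&\mbox{in}\;\;\R^N,\\
-\Delta_{p_2}u_2&=f_2(x,u,\nabla u)\;\;&&\mbox{in}\;\;\R^N,\\
u_1,u_2&>0&&\mbox{in}\;\;\R^N.
\end{alignedat}
\right.
\end{equation}
Here $\Delta_p$ is the $p$-Laplacian and $f_i:\R^N\times(0,+\infty)^2\times\R^{2N}\to[0,+\infty)$ are Carath\'eodory functions. \emph{Throughout, $i\in\{1,2\}$ and $j:=3-i$.} The reaction $f_i$ may blow up as $u_i\to0$, and may grow with $u_j$ and with both gradients.

Guarnotta, Marano, and Moussaoui \cite{GMM} solved \eqref{prob} under several restrictions on the growth exponents. We replace them with conditions that are necessary and sufficient. In particular:
\begin{itemize}
\item The whole range $1<p_1,p_2<N$ is covered.
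\item For bounded summable weights, subhomogeneity and a singularity of order at most one are all that is needed.
\item In the setting of \cite{GMM}, none of the three supplementary inequalities imposed there is needed.
\end{itemize}

Write $p':=\frac{p}{p-1}$ and $p^*:=\frac{Np}{N-p}$. The Beppo Levi space $\D{p}$ consists of all $w\in L^{p^*}(\R^N)$ with $|\nabla w|\in L^p(\R^N)$. We set $X:=\D{p_1}\times\D{p_2}$. As in \cite{GMM}, a pair $u\in X$ with a.e. positive components is:
\begin{itemize}
\item[1)] a \emph{weak solution} if, for $i=1,2$ and all $\phi\in\D{p_i}$, the function $f_i(\cdot,u,\nabla u)\phi$ is summable and
\begin{equation}\label{weak}
\int_{\R^N}|\nabla u_i|^{p_i-2}\nabla u_i\nabla\phi\,{\rm d}x=\int_{\R^N}f_i(\cdot,u,\nabla u)\phi\,{\rm d}x;
\end{equation}
\item[2)] a \emph{strong solution} if $|\nabla u_i|^{p_i-2}\nabla u_i\in W^{1,2}_{\rm loc}(\R^N)$ and the equations hold almost everywhere.
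\end{itemize}

To prove existence we shift the singular variables and bound the approximate solutions from below, as is done in \cite{GMM}. The Moser iteration and the Lipschitz bounds of that paper are replaced by a scale-invariant $L^r$ gradient estimate, which does not deteriorate as the shift is removed (Lemma \ref{CZ}). For the converse we show that every positive power of the gradient of a supersolution controls, on average, its right-hand side (Lemma \ref{gradlow}). Weights concentrated on small, distant balls then force infinite energy.

The closest improvement of \cite{GMM} known to us is announced in Guarnotta's note \cite{Gu}; see Remark \ref{compare}. Singular systems in $\R^N$ without convection are treated in \cite{MMM,GG2}, and single convective equations in \cite{GG1,BG}; a survey is \cite{GLM}. For sub-natural growth problems with neither singular nor gradient terms, solvability criteria in terms of Wolff potentials are given in \cite{CV,SO}.

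Fix arbitrary exponents $\alpha_i,\beta_i,\gamma_i,\delta_i\geq0$ and $\zeta_i\in((p_i^*)',+\infty]$. Put $z_i:=N/\zeta_i$ and
$$F_i(s,\xi):=1+s_i^{-\alpha_i}\big(1+s_j^{\beta_i}\big)+|\xi_i|^{\gamma_i}+|\xi_j|^{\delta_i}.$$
Our only assumption on the reactions is the following.
\begin{itemize}
\item[$\underline{\rm H}$] There are $m>0$, sets $E_i\subseteq\R^N$ of positive measure, and non-negative weights $a_i\in L^1(\R^N)\cap L^{\zeta_i}(\R^N)$ such that
$$m\chi_{E_i}(x)\min\{1,s_i^{-\alpha_i}s_j^{\beta_i}\}\leq f_i(x,s,\xi)\leq a_i(x)F_i(s,\xi),\quad i=1,2.$$
\end{itemize}
If $\zeta_i<(p_i^*)'$, then even $-\Delta_{p_i}w=a_i$ may have no solution in $\D{p_i}$. The single value $\zeta_i=(p_i^*)'$ is not treated here. The conditions on the exponents read:
\begin{itemize}
\item[$\underline{\rm C_1}$] $\alpha_i\leq1$ and $\gamma_i\leq p_i-1$ for $i=1,2$.
\item[$\underline{\rm C_2}$] $\kappa_1\kappa_2<1$, where $\displaystyle\kappa_i:=\max\left\{\frac{\beta_i}{p_i-1+\alpha_i},\frac{\delta_i}{p_i-1}\right\}$.
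\item[$\underline{\rm C_3}$] There exist $t_1\in[0,N/p_1]$ and $t_2\in[0,N/p_2]$ such that, for $i=1,2$,
\begin{equation}\label{lin}
z_i+\max\big\{\alpha_i(1-t_i)+\beta_i(t_j-1)^+,\ \gamma_it_i,\ \delta_it_j\big\}\leq(p_i-1)t_i+1.
\end{equation}
\end{itemize}
Condition ${\rm C_2}$ expresses subhomogeneity. Inequality \eqref{lin} compares the orders of the two sides of the $i$-th equation at a point where $|\nabla u_1|$ and $|\nabla u_2|$ blow up with orders $t_1$ and $t_2$. We also set $\eta_i:=\max\{\beta_i,\delta_i\}$.

\begin{ex}\label{examples}
Assume ${\rm C_1}$.
\begin{itemize}
\item[(i)] If $z_i\leq1-\alpha_i$ for $i=1,2$, then ${\rm C_3}$ holds with $t_1=t_2=0$. This covers $\zeta_1=\zeta_2=+\infty$.
\item[(ii)] If $z_i+\max\{\gamma_i,\delta_i\}<p_i$ for $i=1,2$, then ${\rm C_3}$ holds with $t_1=t_2$ slightly less than $1$.
\item[(iii)] Let $N\geq3$, $p_i>2-\frac1N$, $\eta_i<p_j-1$, and $\zeta_i\geq N$ for $i=1,2$. Then ${\rm C_2}$ is clear, and ${\rm C_3}$ holds with $t_i:=\frac1{p_i-1}\in(\frac1N,\frac N{p_i})$. Indeed, the right-hand side of \eqref{lin} equals $2$, the numbers $z_i,\gamma_it_i,\delta_it_j$ do not exceed $1$, and
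$$\alpha_i(1-t_i)+\beta_i(t_j-1)^+\leq1-\tfrac1N+(2-p_j)^+\leq1.$$
\item[(iv)] Some lower bound on $p_i$ is needed in (iii). Take $N=\zeta_1=\zeta_2=3$, $p_2=2$, $\alpha_2=\delta_1=1$, and the other growth exponents zero. Then ${\rm C_3}$ forces $\frac12\leq t_2\leq3/p_1'$, so it fails for $p_1<\frac65$. By compactness it still fails for nearby values $\zeta_i>3$ and $\alpha_2,\delta_1<1$.
\end{itemize}
\end{ex}

Our main result is the next characterization.

\begin{thm}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[{\rm(a)}] Problem \eqref{prob} has a weak solution for all $f_1,f_2$ satisfying ${\rm H}$.
\item[{\rm(b)}] Problem \eqref{prob} with $f_i:=a_iF_i$ has a weak solution for all non-negative $a_i\in L^1(\R^N)\cap L^{\zeta_i}(\R^N)$, $a_i\not\equiv0$.
\item[{\rm(c)}] Conditions ${\rm C_1}$--${\rm C_3}$ hold.
\end{itemize}
\end{thm}

\begin{thm}\label{reg}
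Under ${\rm H}$ and ${\rm C_1}$--${\rm C_3}$, there is a weak solution $u$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] If $(t_1,t_2)$ is any pair as in ${\rm C_3}$, then $|\nabla u_i|\in L^r(\R^N)$ for $p_i\leq r<N/t_i$. When $t_i<1$, one has $u_i(x)\to0$ as $|x|\to\infty$.
\item[{\rm(ii)}] Let $\zeta_1,\zeta_2>N$. If $\eta_1\eta_2\leq(p_1-1)(p_2-1)$, or if ${\rm C_3}$ holds with $t_1=t_2=0$, then $u$ is a strong solution and $\nabla u$ is locally H\"older continuous.
\end{itemize}
\end{thm}

\begin{rmk}\label{compare}
In our notation, the main theorem of \cite{GMM} gives a weak and strong solution for a subclass of the reactions in ${\rm H}$, with weights locally bounded away from zero. It assumes
\begin{equation}\label{basic}
N\geq3,\quad p_i>2-\tfrac1N,\quad\alpha_i<1,\quad\gamma_i<p_i-1,\quad\eta_i<p_j-1,\quad\zeta_i>N,
\end{equation}
and moreover
\begin{gather}
\frac1{\zeta_i}+\max\Big\{\frac{\beta_i}{p_j^*},\frac{\gamma_i}{p_i},\frac{\delta_i}{p_j}\Big\}<\frac{p_i}N,\label{old1}\\
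\eta_1\eta_2<(p_1-1-\gamma_1)(p_2-1-\gamma_2),\label{old2}\\
a_i\in L^{q_i}_{\rm loc}(\R^N),\quad q_i>p_i'N,\quad\frac1{q_i}+\max\Big\{\frac{\gamma_i}{p_i},\frac{\delta_i}{p_j}\Big\}\leq\frac12.\label{old3}
\end{gather}
The note \cite{Gu} obtains weak solutions for $1<p_i<N$ without \eqref{old3}, but keeps \eqref{old1}--\eqref{old2}. By Example \ref{examples}(iii) and Theorem \ref{reg}, \emph{condition \eqref{basic} alone} gives a weak and strong solution, whose gradient is also locally H\"older continuous.

Furthermore, \eqref{old1} implies the hypothesis of Example \ref{examples}(ii), whatever $p_1,p_2$. Hence the existence result of \cite{Gu} is included too, and the solution tends to zero at infinity. Pointwise decay is raised as an open question in \cite{Gu}.
\end{rmk}

\section{Preliminaries}
We denote by $B(x,\rho)$ the open ball with center $x$ and radius $\rho$, and $B_\rho:=B(0,\rho)$. Infima and suprema of functions are essential ones. Positive constants $c,C$ may vary from line to line. For $0\leq t\leq N$ it is convenient to write
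$$[h]_t:=\|h\|_{L^{N/t}(\R^N)}.$$
H\"older's inequality becomes $[h|k|^\beta]_{t+\beta\tau}\leq[h]_t[k]_\tau^\beta$, and the weights in ${\rm H}$ satisfy $[a_i]_t<+\infty$ for $z_i\leq t\leq N$.

In this section $1<p<N$. Let $\Sp_p$ be the set of $w\in\D{p}$ that solve $-\Delta_pw=\mu$, in the sense of \eqref{weak}, for some non-negative $\mu\in L^1_{\rm loc}(\R^N)$. Testing with $w^-$ shows that $w\geq0$. We put $\mu(E):=\int_E\mu\,{\rm d}x$. The following known results will be used.

\smallskip\noindent\emph{Supersolutions} \cite{T,KM}, \cite[Chapter 3]{HKM}. If $v\geq0$ and $-\Delta_pv=\mu\geq0$ in $B(x,2\rho)$ then, with $B:=B(x,\rho)$ and $\sigma,C>0$ depending only on $N,p$,
\begin{equation}\label{harnack}
\Big(\fint_Bv^\sigma\Big)^{1/\sigma}\leq C\inf_Bv,\qquad\mu(B)\leq C\rho^{N-p}\big(\inf_Bv\big)^{p-1}.
\end{equation}
Thus, if $E\subseteq B$ has positive measure, Chebyshev's inequality gives
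\begin{equation}\label{half}
v\leq C\inf_Bv\quad\mbox{on a subset of $E$ with measure at least $|E|/2$,}
\end{equation}
where now $C$ depends also on $|E|/|B|$.

\smallskip\noindent\emph{Subsolutions} \cite[Chapter 3]{HKM}. If $v\geq0$ and $-\Delta_pv\leq0$ in $B':=B(x,\lambda\rho)$, $\lambda>1$, then for every $\sigma>0$ there is $C=C(N,p,\lambda,\sigma)$ such that
\begin{equation}\label{sub}
\sup_Bv\leq C\Big(\fint_{B'}v^\sigma\Big)^{1/\sigma},\qquad\int_B|\nabla v|^p\leq C\rho^{-p}\int_{B'}v^p.
\end{equation}

\noindent\emph{Calder\'on--Zygmund estimate} \cite{I,DBM,KZ}. If $p<r<+\infty$ and $w\in W^{1,p}(B_{2\rho})$ solves $-\Delta_pw={\rm div}\,G$, then
\begin{equation}\label{iwaniec}
\fint_{B_\rho}|\nabla w|^r\leq C\Big(\fint_{B_{2\rho}}|\nabla w|^p\Big)^{r/p}+C\fint_{B_{2\rho}}|G|^{\frac r{p-1}},\qquad C=C(N,p,r).
\end{equation}

\noindent\emph{Potentials.} Let $I_1h:=|x|^{1-N}*h$ and $M_\lambda h(x):=\sup_{\rho>0}\rho^{\lambda-N}\int_{B(x,\rho)}h$, where $h\geq0$. The Muckenhoupt--Wheeden inequality \cite{MW} and the fractional maximal theorem state that
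\begin{equation}\label{MW}
[I_1h]_t\leq C[M_1h]_t\;\;\;(0<t<N),\qquad[M_\lambda h]_{t-\lambda}\leq C[h]_t\;\;\;(0\leq\lambda<t<N).
\end{equation}

\noindent\emph{Regularity.} Let $w\in W^{1,p}_{\rm loc}$. If $\Delta_pw\in L^r_{\rm loc}$ with $r>N$, then $\nabla w$ is locally H\"older continuous \cite{Li}. If $\Delta_pw\in L^2_{\rm loc}$, then $|\nabla w|^{p-2}\nabla w\in W^{1,2}_{\rm loc}$ \cite[Theorem 2.1]{CM}. Locally bounded families of $p$-harmonic functions are relatively compact in $C^1_{\rm loc}$ \cite{DB}.

\subsection{Gradient estimates from above}
The first lemma combines \eqref{harnack} with gradient bounds through $M_1$, a device familiar from measure data problems \cite{Mi}. Inserting the lower potential estimate into the reaction is also a basic step in the sub-natural growth theory of \cite{CV}.

\begin{lemma}\label{CZ}
Let $0\leq\alpha\leq1$ and $0<t\leq N/p$. Let $w\in\Sp_p$ be positive, with $\mu$ bounded and compactly supported. Then $[\nabla w]_t<+\infty$. If $\mu\leq bw^{-\alpha}+h$ with $b,h\geq0$, then $[\nabla w]_t\leq CK_t$, where $C=C(N,p,\alpha,t)$ and
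$$K_t:=[b]_{(p-1+\alpha)t+1-\alpha}^{1/(p-1+\alpha)}+[h]_{(p-1)t+1}^{1/(p-1)}.$$
\end{lemma}
\begin{proof}
Both indices in $K_t$ are at most $N$, and less than $N$ if $t<N/p$. For $t=N/p$, testing with $w$ gives $\|\nabla w\|_p^p\leq J$, where, by the H\"older and Sobolev inequalities,
\begin{equation}\label{J}
J:=\int_{\R^N}(bw^{1-\alpha}+hw)\,{\rm d}x\leq C\big(K_{N/p}^{p-1+\alpha}\|\nabla w\|_p^{1-\alpha}+K_{N/p}^{p-1}\|\nabla w\|_p\big).
\end{equation}
The conclusion follows in this case.

Now let $t<N/p$ and $r:=N/t$. Using the Newtonian potential, write $\mu={\rm div}\,G$ with $|G|\leq CI_1\mu$. Since $I_1\mu\leq C_\mu(1+|x|)^{1-N}$ and $\frac r{p-1}>p'>N'$, we have $G\in L^{r/(p-1)}$. Multiply \eqref{iwaniec} by $|B_\rho|$ and let $\rho\to\infty$. This shows that $[\nabla w]_t$ is finite and, by \eqref{MW},
\begin{equation}\label{M1}
[\nabla w]_t\leq C\big[(M_1\mu)^{1/(p-1)}\big]_t.
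\end{equation}
Given $B=B(x,\rho)$ with $\mu(B)>0$, define $g>0$ through $g^{p-1}=\rho^{1-N}\mu(B)$. By \eqref{harnack}, $w\geq c\rho g$ in $B$. Therefore
$$g^{p-1}\leq Cg^{-\alpha}\rho^{1-\alpha-N}\int_Bb+\rho^{1-N}\int_Bh\leq Cg^{-\alpha}M_{1-\alpha}b(x)+M_1h(x).$$
Solving for $g$ and taking the supremum over $\rho$, we get
$$(M_1\mu)^{1/(p-1)}\leq C(M_{1-\alpha}b)^{1/(p-1+\alpha)}+C(M_1h)^{1/(p-1)}.$$
Insert this in \eqref{M1} and apply the second inequality of \eqref{MW}.
\end{proof}

\begin{lemma}\label{CZ2}
Let $\alpha,t,w,K_t$ be as in Lemma \ref{CZ}, but suppose that
$$\mu\leq bw^{-\alpha}+h+a|\nabla w|^\gamma.$$
Here $0\leq\gamma\leq p-1$ and $0\leq a\in L^1(\R^N)\cap L^{N/z}(\R^N)$, with $0\leq z\leq(p-1-\gamma)t+1$. Then
$$\|\nabla w\|_p+[\nabla w]_t\leq C(1+K_{N/p}+K_t),$$
where $C$ is independent of $w,b,h$.
\end{lemma}
\begin{proof}
Let first $\gamma<p-1$. For $\tau\in\{t,N/p\}$ we have
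$$[a|\nabla w|^\gamma]_{(p-1)\tau+1}\leq[a]_{(p-1-\gamma)\tau+1}[\nabla w]_\tau^\gamma.$$
So Lemma \ref{CZ} gives $[\nabla w]_\tau\leq CK_\tau+C[\nabla w]_\tau^{\gamma/(p-1)}$, and Young's inequality concludes.

Let $\gamma=p-1$, so that $a\in L^N(\R^N)$. We use the slicing argument of Bottaro and Marina \cite{BoM}. Since $\nabla w=0$ a.e. on each level set of $w$, the integral of $a^N$ over $\{w<k,\,\nabla w\neq0\}$ is continuous in $k$. Given $\epsilon>0$, we can thus find levels $0=k_0<\dots<k_L=+\infty$, with $L\leq1+(\|a\|_N/\epsilon)^N$, such that the $L^N$ norm of $a$ on each set $\{k_{l-1}<w<k_l,\,\nabla w\neq0\}$ is at most $\epsilon$. Put
$$w_l:=\min\{w,k_l\}-\min\{w,k_{l-1}\},\qquad e_l:=\|\nabla w_l\|_p.$$
Then $0\leq w_l\leq w$, and $w_l=0$ where $w\leq k_{l-1}$. Test with $w_l$. If $\epsilon$ is small in terms of the Sobolev constant, we obtain
$$e_l^p\leq J+\epsilon\|w_l\|_{p^*}\sum_{l'\geq l}e_{l'}^{p-1}\leq J+\frac{e_l}2\sum_{l'\geq l}e_{l'}^{p-1}.$$
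Hence $e_l^p\leq CJ+C\sum_{l'>l}e_{l'}^p$. Downward induction yields $\|\nabla w\|_p^p\leq CJ$, and \eqref{J} gives $\|\nabla w\|_p\leq CK_{N/p}$.

If $t<N/p$, fix $\tau\in(t,N/p)$ with $(p-1)(\tau-t)\leq1$. For a new $\epsilon>0$, split $a=a'+a''$ with $\|a'\|_N\leq\epsilon^{p-1}$ and $a''\in L^1\cap L^\infty$. Then
$$[a|\nabla w|^{p-1}]_{(p-1)t+1}\leq\epsilon^{p-1}[\nabla w]_t^{p-1}+[a'']_{1-(p-1)(\tau-t)}[\nabla w]_\tau^{p-1}.$$
Lemma \ref{CZ} and interpolation give, for some $\theta\in(0,1)$,
$$[\nabla w]_t\leq CK_t+C\epsilon[\nabla w]_t+C_\epsilon[\nabla w]_t^{1-\theta}\|\nabla w\|_p^\theta.$$
It remains to choose $\epsilon$ small and use Young's inequality.
\end{proof}

\subsection{Gradient estimates from below}
These results serve only for the necessity part of Theorem \ref{main}. The first is immediate if $\gamma\geq p-1$. For smaller $\gamma$ we use a point selection of the kind that lowers the exponent in reverse H\"older inequalities.

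\begin{lemma}\label{gradlow}
Let $\gamma\geq0$ and $w\in\Sp_p$. There are $c,K>0$, depending only on $N,p,\gamma$, such that
\begin{equation}\label{low1}
\fint_{B(x,8\rho)}|\nabla w|^\gamma\geq c\big(\rho^{1-N}\mu(B(x,\rho))\big)^{\frac\gamma{p-1}}
\end{equation}
for every ball, and
\begin{equation}\label{low2}
\int_{B_{\rho'}}|\nabla w|^\gamma\geq c(\rho'-\rho)^K\mu(B_\rho)^{\frac\gamma{p-1}}\qquad\mbox{for }\ \tfrac12\leq\rho<\rho'\leq2.
\end{equation}
\end{lemma}
\begin{proof}
The case $\gamma=0$ is trivial. By Jensen's inequality and scaling, it suffices to prove \eqref{low1} for $0<\gamma<1$ and $B(x,\rho)=B_1$. Set $k:=N/\gamma$,
$$\ell(y,r):=\inf_{B(y,r)}w,\qquad D(y,r):=\ell(y,r)-\ell(y,2r),$$
$$S:=\sup\{r^kD(y,r):B(y,8r)\subseteq B_8\}.$$
Since $0\leq D(y,r)\leq Cr^{-N/p^*}\|w\|_{p^*}$, the number $S$ is finite. Applying \eqref{harnack} to $w-\ell(0,2)$ gives $S\geq D(0,1)\geq c\mu(B_1)^{1/(p-1)}$. So we may assume $S>0$, and must show that $\int_{B_8}|\nabla w|^\gamma\geq cS^\gamma$.

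Pick $B(y_0,8r_0)\subseteq B_8$ with $r_0^kD(y_0,r_0)\geq S/2$, and let $r:=r_0/4$. A finite covering provides $y_8\in B(y_0,2r_0)$ such that $\ell(y_8,r)\leq\ell(y_0,2r_0)$. The points $y_l:=y_0+\frac l8(y_8-y_0)$ satisfy $B(y_{l+1},r)\subseteq B(y_l,2r)$. Hence
$$D(y_0,r_0)\leq\ell(y_0,r)-\ell(y_8,r)\leq\sum_{l=0}^7D(y_l,r).$$
For one of these points, say $y$, we thus have $d:=D(y,r)\geq cSr^{-k}$. As $B(y,16r)\subseteq B_8$, also $D(y,2r)\leq S(2r)^{-k}\leq Cd$. Consequently the non-negative subsolution
$$v(x):=d^{-1}\big(\ell(y,r)-w(y+rx)\big)^+$$
satisfies $v=0$ in $B_1$, $\sup_{B_2}v=1$, and $\sup_{B_4}v\leq C$. By \eqref{sub} and Poincar\'e's inequality,
$$c\leq\int_{B_3}v\leq C\int_{B_3}|\nabla v|,\qquad\int_{B_3}|\nabla v|^p\leq C.$$
Interpolating $L^1$ between $L^\gamma$ and $L^p$ yields $\int_{B_3}|\nabla v|^\gamma\geq c$. Therefore
$$\int_{B_8}|\nabla w|^\gamma\geq cr^{N-\gamma}d^\gamma\geq c(r^kd)^\gamma\geq cS^\gamma.$$

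To get \eqref{low2}, cover $B_\rho$ with at most $Cr^{-N}$ balls of radius $r:=(\rho'-\rho)/8$ centered in $B_\rho$. One of them has mass at least $cr^N\mu(B_\rho)$. Apply \eqref{low1} to it.
\end{proof}

\begin{lemma}\label{iter}
Let $g:[\rho_0,\rho_1]\to(0,+\infty)$ be non-decreasing, $A>0$, and $K,\theta\geq0$. Suppose that $g(\rho')\geq A(\rho'-\rho)^Kg(\rho)^\theta$ whenever $\rho<\rho'$. Then
$$g(\rho_1)\geq cA^{\frac1{1-\theta}}\ \mbox{ if }\theta<1,\qquad g(\rho_0)\leq CA^{\frac1{1-\theta}}\ \mbox{ if }\theta>1,$$
where $c,C$ depend only on $K$, $\theta$, and $\rho_1-\rho_0$.
\end{lemma}
\begin{proof}
Dividing $g$ by $A^{1/(1-\theta)}$, we may take $A=1$. If $\theta<1$, the bounded sequence $y_n:=\log g(\rho_0+2^{-n}(\rho_1-\rho_0))$ satisfies $y_n\geq\theta y_{n+1}-C(n+1)$. So $y_0\geq-C\sum_n(n+1)\theta^n$. If $\theta>1$, the bounded sequence $y_n:=\log g(\rho_1-2^{-n}(\rho_1-\rho_0))$ satisfies $y_n\leq\theta^{-1}y_{n+1}+C(n+1)$. So $y_0\leq C\sum_n(n+1)\theta^{-n}$.
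\end{proof}

Part (ii) below is a uniform version of the known convergence to the fundamental solution; cf. \cite{KV}. We prove it by Alexandrov's reflection.

\begin{lemma}\label{isolated}
There are $c,C>0$ and $L\geq4$, depending only on $N,p$, such that every $w\in\Sp_p$ has the following properties.
\begin{itemize}
\item[{\rm(i)}] If $R\geq4$ and $\mu=0$ in $B_{2R}\setminus B_1$, then
$$\inf_{B_1}w\leq C\mu(B_1)^{1/(p-1)}+CR^{-N/p^*}\|w\|_{p^*}.$$
\item[{\rm(ii)}] If $\mu=0$ outside $B_1$, then $|\nabla w(x)|^{p-1}\geq c\mu(B_1)|x|^{1-N}$ for $|x|\geq L$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{sub}, $w\leq M:=CR^{-N/p^*}\|w\|_{p^*}$ in $B_{3R/2}\setminus B_{R/2}$. Suppose $d:=\inf_{B_1}w-M>0$, and test with $\phi:=\chi_{B_R}\min\{(w-M)^+,d\}$. Since $\phi=d$ in $B_1$, Sobolev's inequality gives $cd^p\leq\|\nabla\phi\|_p^p=d\mu(B_1)$.

(ii) Suppose the assertion false. After rescaling, we find $w_n\in\Sp_p$ and $x_n\in\partial B_1$ such that $\mu_n:=-\Delta_pw_n$ has mass one and vanishes outside $B_{1/n}$, while $\nabla w_n(x_n)\to0$. Letting $R\to\infty$ in (i) gives $\inf_{B_1}w_n\leq C$. By \eqref{harnack} and \eqref{sub}, the $w_n$ are eventually uniformly bounded on each compact subset of $\R^N\setminus\{0\}$. So a subsequence converges to some $w$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$. The flux of $-|\nabla w_n|^{p-2}\nabla w_n$ through $\partial B_1$ equals one, and the same is then true for $w$.

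Let $|e|=1$, $\lambda>1/n$, and $H:=\{x\cdot e>\lambda\}$. Denote by $\tilde w_n$ the reflection of $w_n$ across $\partial H$. In $H$ we have $-\Delta_pw_n=0\leq-\Delta_p\tilde w_n$, so testing with $\chi_H(w_n-\tilde w_n)^+$ gives $w_n\leq\tilde w_n$ there. Let $n\to\infty$ and then $\lambda\to0$. We obtain $w(x)\leq w(x-2(x\cdot e)e)$ whenever $x\cdot e>0$. As $e$ is arbitrary, $w$ is radial. Having non-zero flux, $\nabla w$ vanishes nowhere on $\partial B_1$. This contradicts $\nabla w_n(x_n)\to0$.
\end{proof}

\section{The regularized system}
Conditions ${\rm H}$ and ${\rm C_1}$--${\rm C_3}$ are assumed in this section.

\subsection{Truncating the right-hand side}
For $n\in\N$ and $s\in\R^2$, set
$$f_{i,n}(x,s,\xi):=\chi_{B_n}(x)\min\big\{n,\,f_i\big(x,s_1^++\tfrac1n,s_2^++\tfrac1n,\xi\big)\big\},$$
and consider the system
\begin{equation}\label{aux}\tag{${\rm P}_n$}
-\Delta_{p_i}u_i=f_{i,n}(x,u,\nabla u)\;\;\mbox{in}\;\;\R^N,\qquad i=1,2.
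\end{equation}

\begin{lemma}\label{auxsol}
Problem \eqref{aux} has a solution $u_n=(u_{1,n},u_{2,n})\in\Sp_{p_1}\times\Sp_{p_2}$.
\end{lemma}
\begin{proof}
By dominated convergence, $w\mapsto f_{i,n}(\cdot,w,\nabla w)$ is continuous from $X$ to $L^N(B_n)$, and its range is bounded. Since $N'<p_i^*$, the space $L^N(B_n)$ embeds compactly in $\D{p_i}^*$. Moreover, $-\Delta_{p_i}$ is a homeomorphism of $\D{p_i}$ onto its dual, being continuous, coercive, strictly monotone, and of type ${\rm(S)_+}$. Hence
$$w\mapsto\big((-\Delta_{p_i})^{-1}f_{i,n}(\cdot,w,\nabla w)\big)_{i=1,2}$$
is a continuous self-map of $X$ with relatively compact range. Schauder's theorem gives a fixed point.
\end{proof}

We fix such solutions and write $\mu_{i,n}:=f_{i,n}(\cdot,u_n,\nabla u_n)$.

\begin{lemma}\label{below}
There are $c>0$ and $n_0\in\N$ such that
$$u_{i,n}(x)\geq c(1+|x|)^{-\frac{N-p_i}{p_i-1}}\quad\mbox{a.e. in }\R^N,\ \mbox{for all }n\geq n_0.$$
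\end{lemma}
\begin{proof}
Fix $\rho$ with $|E_i\cap B_\rho|>0$ for $i=1,2$. Let $n\geq\max\{\rho,m\}$ and $\ell_i:=\frac1n+\inf_{B_\rho}u_{i,n}$. Apply \eqref{harnack}--\eqref{half} to $u_{i,n}+\frac1n$. The lower bound in ${\rm H}$ gives
$$\ell_i^{p_i-1}\geq c\mu_{i,n}(B_\rho)\geq c\min\{1,\ell_i^{-\alpha_i}\ell_j^{\beta_i}\}.$$
Hence $\min\{1,\ell_i\}\geq c\min\{1,\ell_j\}^{\kappa_i}$ for $i=1,2$. By ${\rm C_2}$, $\ell_i\geq2c_0$ with $c_0>0$ independent of $n$. So $u_{i,n}\geq c_0$ in $B_\rho$ for large $n$.

The function $\Gamma:=c_0\min\{1,(\rho/|x|)^{(N-p_i)/(p_i-1)}\}$ belongs to $\D{p_i}$ and is $p_i$-harmonic outside $\overline B_\rho$. Testing with $(\Gamma-u_{i,n})^+$, which vanishes in $B_\rho$, we get $u_{i,n}\geq\Gamma$.
\end{proof}

\subsection{Uniform estimates}
We first move the pair in ${\rm C_3}$ away from the endpoints of the Sobolev and Calder\'on--Zygmund inequalities.

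\begin{lemma}\label{exponents}
Let $(t_1,t_2)$ be as in ${\rm C_3}$. There exist $\tau_i>0$, arbitrarily close to $t_i$, and $\sigma_i>0$ such that $\tau_i\leq\sigma_i+1\leq N/p_i$ and
\begin{equation}\label{lin2}
z_i+\max\big\{\alpha_i(1-t)+\beta_i\sigma_j,\ \gamma_it,\ \delta_i\tau_j\big\}\leq(p_i-1)t+1\quad\forall\,t\geq\tau_i,\ i=1,2.
\end{equation}
\end{lemma}
\begin{proof}
Since $\gamma_i\leq p_i-1$, it is enough to check \eqref{lin2} at some $t\leq\tau_i$. Let $\epsilon>0$ be small. If $t_i<N/p_i$ for both indices, use ${\rm C_2}$ to pick $d_1,d_2>0$ with $\kappa_id_j\leq d_i$. Then $\tau_i:=t_i+\epsilon d_i$ and $\sigma_i:=(t_i-1)^++\epsilon d_i$ satisfy \eqref{lin2} at $t=\tau_i$.

Otherwise, say $t_1=N/p_1$. Put
$$\tau_1:=t_1,\quad\sigma_1:=t_1-1,\quad\tau_2:=\max\{t_2,\epsilon\},\quad\sigma_2:=\max\{t_2-1,\epsilon\}.$$
For $i=2$ and $t=t_2$, \eqref{lin2} is just \eqref{lin}. For $i=1$ and $t=t_1$, each entry of the maximum either is the same as in \eqref{lin} or does not exceed $\eta_1\epsilon$. This suffices, because $\zeta_1>(p_1^*)'$ means $z_1<(p_1-1)t_1+1$.
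\end{proof}

\begin{lemma}\label{unifest}
If $\tau_i,\sigma_i$ are as in Lemma \ref{exponents}, then
$$\sup_{n\geq n_0}\big(\|\nabla u_{i,n}\|_{p_i}+[\nabla u_{i,n}]_{\tau_i}+[u_{i,n}]_{\sigma_i}\big)<+\infty,\quad i=1,2.$$
\end{lemma}
\begin{proof}
We omit the index $n$. By Lemma \ref{CZ}, $U_i:=1+\|\nabla u_i\|_{p_i}+[\nabla u_i]_{\tau_i}$ is finite. Sobolev's inequality and interpolation give
$$[u_j]_{\sigma_j}\leq C[\nabla u_j]_{\sigma_j+1}\leq CU_j.$$
From ${\rm H}$ we obtain
\begin{equation}\label{upper}
\mu_i\leq bu_i^{-\alpha_i}+h+a_i|\nabla u_i|^{\gamma_i},\quad b:=Ca_i(1+u_j^{\beta_i}),\quad h:=a_i(1+|\nabla u_j|^{\delta_i}).
\end{equation}
Let $t\in\{\tau_i,N/p_i\}$, $e:=(p_i-1+\alpha_i)t+1-\alpha_i$, and $e':=(p_i-1)t+1$. By \eqref{lin2} and $\alpha_i\leq1$,
\begin{equation}\label{range}
z_i+\beta_i\sigma_j\leq e\leq N,\qquad z_i+\max\{\gamma_it,\delta_i\tau_j\}\leq e'<N.
\end{equation}
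H\"older's inequality therefore yields $[b]_e\leq CU_j^{\beta_i}$ and $[h]_{e'}\leq CU_j^{\delta_i}$. Now Lemma \ref{CZ2} gives $U_i\leq CU_j^{\kappa_i}$ for $i=1,2$. Since $\kappa_1\kappa_2<1$, both $U_1$ and $U_2$ are bounded.
\end{proof}

\section{Proof of the main result}
\begin{lemma}\label{exist}
Under ${\rm H}$ and ${\rm C_1}$--${\rm C_3}$, problem \eqref{prob} has a weak solution satisfying assertion {\rm(i)} of Theorem \ref{reg}.
\end{lemma}
\begin{proof}
By Lemma \ref{unifest}, along a subsequence $u_n\to u$ weakly in $X$ and a.e. in $\R^N$. By Lemma \ref{below}, $u_i>0$. Testing with cut-off functions shows that $\{\mu_{i,n}\}$ is bounded in $L^1_{\rm loc}(\R^N)$. For sequences bounded in $W^{1,p}_{\rm loc}$ whose $p$-Laplacians are bounded in $L^1_{\rm loc}$, the gradients converge a.e. up to subsequences \cite[Theorem 2.1]{BM}. Thus $\nabla u_n\to\nabla u$ a.e., and consequently
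$$\mu_{i,n}\to\hat f_i:=f_i(\cdot,u,\nabla u)\ \mbox{ a.e.},\qquad\mu_{i,n}\to\nu_i:=-\Delta_{p_i}u_i\ \mbox{ in distributions}.$$
In particular, $\nu_i$ is a non-negative Radon measure. It has no atoms, because a cut-off gives $\nu_i(B(x,\rho))\leq C\rho^{N/p_i-1}\|\nabla u_i\|_{p_i}^{p_i-1}$.

\smallskip\noindent\emph{Claim.} $\nu_i=\hat f_i\,{\rm d}x$.

\smallskip\noindent Fix a ball $B$. By \eqref{upper} and Lemma \ref{below},
$$\mu_{i,n}\leq Ca_i\big(1+u_{j,n}^{\beta_i}+|\nabla u_{i,n}|^{\gamma_i}+|\nabla u_{j,n}|^{\delta_i}\big)\quad\mbox{in }B.$$
By \eqref{range} with $t=\tau_i$, the two gradient terms, multiplied by $a_i$, are bounded in $L^{N/e'}$, where $N/e'>1$. Put $q:=N/\sigma_j$. Since \eqref{range} also gives $\frac1{\zeta_i}+\frac{\beta_i}q\leq1$, Young's inequality yields $a_iu_{j,n}^{\beta_i}\leq a_0+Cu_{j,n}^q$ for a fixed $a_0\in L^1(B)$. Hence
$$\mu_{i,n}\leq H_n+C|u_{j,n}-u_j|^q\quad\mbox{in }B,$$
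with $H_n\geq0$ uniformly integrable in $B$. The last term tends to zero a.e., so Vitali's theorem gives $\min\{\mu_{i,n},H_n\}\to\hat f_i$ in $L^1(B)$.

Next, $u_{j,n}-u_j\rightharpoonup0$ in $\D{r}$, where $r:=N/(\sigma_j+1)\in(1,N)$ and $r^*=q$. By Lions' lemma \cite[Lemma I.1]{L}, a subsequence of $|u_{j,n}-u_j|^q$ converges weakly-$*$ to a purely atomic measure $\omega$. Therefore $0\leq\nu_i-\hat f_i\,{\rm d}x\leq C\omega$ in $B$. Since $\nu_i$ has no atoms, the claim follows.

\smallskip So \eqref{weak} holds for $\phi\in C_0^\infty(\R^N)$ and, by mollification, for $|\phi|$ as well. This gives $\int\hat f_i|\phi|\leq C\|\nabla\phi\|_{p_i}$. Thus a sequence in $C_0^\infty(\R^N)$ that converges in $\D{p_i}$ converges, to the same limit, in $L^1(\hat f_i\,{\rm d}x)$. By density, $u$ is a weak solution.

Lemma \ref{unifest} applies to the same sequence $\{u_n\}$ for every pair in ${\rm C_3}$. This yields the stated summability of $\nabla u_i$. If $t_i<1$, then $u_i$ is uniformly continuous by Morrey's inequality. Since $u_i\in L^{p_i^*}(\R^N)$, it tends to zero at infinity.
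\end{proof}

In the next three lemmas we assume statement (b) of Theorem \ref{main}. Once the weights are chosen, $u$ denotes a corresponding weak solution and $\mu_i:=a_iF_i(u,\nabla u)$. Note that $u_i\in\Sp_{p_i}$.

\begin{lemma}\label{nec1}
Condition ${\rm C_1}$ holds. Moreover, $z_i\leq1$ if $\gamma_i=p_i-1$.
\end{lemma}
\begin{proof}
Only the $i$-th equation is used, so take $a_j:=\chi_{B_1}$.

Suppose $\alpha_i>1$. Let $\theta:=p_i^*/(p_i^*+\alpha_i-1)<1$ and $a_i:=(1+|x|)^{-N/\theta}$. Testing with $u_i$ shows that $a_iu_i^{1-\alpha_i}$ is summable. H\"older's inequality then gives the contradiction
$$+\infty=\int_{\R^N}a_i^\theta\leq\Big(\int_{\R^N}a_iu_i^{1-\alpha_i}\Big)^\theta\Big(\int_{\R^N}u_i^{p_i^*}\Big)^{1-\theta}<+\infty.$$

Suppose $\gamma_i>p_i-1$, and let $a_i:=\lambda\chi_{B_2}$ with $\lambda\geq1$. By \eqref{low2}, Lemma \ref{iter} applies to $\rho\mapsto\mu_i(B_\rho)$ on $[1,2]$, with $\theta=\gamma_i/(p_i-1)>1$ and $A$ independent of $\lambda$. So $\lambda|B_1|\leq\mu_i(B_1)\leq C$, which is false for large $\lambda$.

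Finally, suppose $\gamma_i=p_i-1$ and $\zeta_i<N$. Then $a_i:=\lambda|x|^{-1}\chi_{B_1}$, $\lambda\geq1$, is an admissible weight. By \eqref{low1}, $\mu_i(B_{8\rho})\geq c\lambda\mu_i(B_\rho)$ for $\rho\leq\frac18$. Hence $\mu_i(B_1)\geq(c\lambda)^n|B_{8^{-n}}|$ for all $n$. This is impossible when $c\lambda>8^N$.
\end{proof}

\begin{lemma}\label{nec2}
Condition ${\rm C_2}$ holds.
\end{lemma}
\begin{proof}
Let $L$ be the larger of the constants that Lemma \ref{isolated} gives for $p_1$ and $p_2$. Take unit balls $A_1,A_2$ whose centers are at distance $L+1$, and set $a_i:=\lambda\chi_{A_i}$. For large $\lambda$ we have $g_i:=\mu_i(A_i)^{1/(p_i-1)}\geq1$. The constants below do not depend on $\lambda$.

By Lemma \ref{isolated}(ii), and by \eqref{harnack} on a ball containing $A_1\cup A_2$, we have $|\nabla u_j|\geq cg_j$ and $u_j\geq cg_j$ in $A_i$. By Lemma \ref{isolated}(i) with $R\to\infty$ and \eqref{half}, $u_i\leq Cg_i$ on half of $A_i$. Thus
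$$g_i^{p_i-1}\geq c\lambda\big(g_i^{-\alpha_i}g_j^{\beta_i}+g_j^{\delta_i}\big).$$
For large $\lambda$ this implies $g_i\geq2g_j^{\kappa_i}$, $i=1,2$, whence $g_1\geq2g_1^{\kappa_1\kappa_2}$. Since $g_1\geq1$, we must have $\kappa_1\kappa_2<1$.
\end{proof}

\begin{lemma}\label{nec3}
Condition ${\rm C_3}$ holds.
\end{lemma}
\begin{proof}
Suppose it fails. By compactness, it still fails when $z_i$ is replaced by $\hat z_i:=(1-\epsilon)z_i$, for some $\epsilon\in(0,1)$.

\smallskip\noindent\emph{Step 1: the orders of blow-up.} For $t\geq0$ define $\Phi_i(t):=\max\{0,G_i,D_i(t),S_i(t)\}$, where
$$G_i:=\frac{\hat z_i-1}{p_i-1-\gamma_i},\quad D_i(t):=\frac{\hat z_i-1+\delta_it}{p_i-1},\quad S_i(t):=\frac{\hat z_i-1+\alpha_i+\beta_i(t-1)^+}{p_i-1+\alpha_i}.$$
The entry $G_i$ is omitted if $\gamma_i=p_i-1$; in that case $\hat z_i\leq1$ by Lemma \ref{nec1}. The map $\Phi_i$ is $\kappa_i$-Lipschitz, so $\Phi_1\circ\Phi_2$ is a contraction by Lemma \ref{nec2}. Hence there are $t_1,t_2\geq0$ with $t_i=\Phi_i(t_j)$. They satisfy \eqref{lin} with $\hat z_i$ in place of $z_i$. So $t_i>N/p_i$ for some $i$, say
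$$t_1>N/p_1>1.$$
We say that the index $i$ is of type G, D, or S when $(p_i-1)t_i+1-\hat z_i$ equals, respectively,
$$\gamma_it_i\ \ (\mbox{with }\gamma_i<p_i-1),\qquad\delta_it_j,\qquad\mbox{or}\qquad\alpha_i(1-t_i)+\beta_i(t_j-1).$$

We claim that either the index $1$ is of type G, or both indices have a type. Indeed, suppose $1$ is not of type G. Then $\frac{\hat z_1-1}{p_1-1}<t_1$. This is obvious if $\hat z_1\leq1$, and otherwise the quotient is at most $G_1<t_1$. It follows that $D_1(0)<t_1$ and, since $t_1>1$, that $S_1(t)<t_1$ for $t\leq1$. So either $t_1=D_1(t_2)$ with $t_2>0$, or $t_1=S_1(t_2)$ with $t_2>1$. In both cases $1$ has a type and $t_2>0$. Then $t_2$ equals $G_2$, $D_2(t_1)$, or $S_2(t_1)$. As $t_1>1$, the index $2$ has a type too.

Assign one type to each index that has any, choosing G whenever possible.

\smallskip\noindent\emph{Step 2: the weights.} Let $\Omega_i:=B_1$ if $i$ is of type S, and $\Omega_i:=B_2$ otherwise. Put $r_k:=2^{-k}$ and $R_k:=2^{k^2+2}$. Choose points $x_k$ such that the balls $B(x_k,2r_kR_k)$ are pairwise disjoint, and define
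$$a_i:=\sum_{k\geq1}r_k^{-\hat z_i}\chi_{x_k+r_k\Omega_i}\in L^1(\R^N)\cap L^{\zeta_i}(\R^N).$$
For each $k$, set $w_i(y):=r_k^{t_i-1}u_i(x_k+r_ky)$. Then $w_i\in\Sp_{p_i}$, and
$$\nu_i(y):=-\Delta_{p_i}w_i(y)=r_k^{(p_i-1)t_i+1}\mu_i(x_k+r_ky)$$
vanishes in $B_{2R_k}\setminus\Omega_i$. Let $g_i(\rho):=\nu_i(B_\rho)^{1/(p_i-1)}$. All constants below are independent of $k$. Testing with a cut-off function gives
\begin{equation}\label{tozero}
g_1(2)\leq C\|\nabla w_1\|_{p_1}=Cr_k^{t_1-N/p_1}\|\nabla u_1\|_{p_1}\to0\quad\mbox{as }k\to\infty.
\end{equation}
On the other hand, $F_i\geq1$ implies
\begin{equation}\label{seed}
g_i(1)\geq cr_k^{t_i+1/(p_i-1)}.
\end{equation}

\noindent\emph{Step 3: a lower bound for $g_1(2)$.} Let $1\leq\rho<\rho'\leq2$. If $i$ is of type G, then $\nu_i\geq|\nabla w_i|^{\gamma_i}$ in $B_2$. By \eqref{low2} and Lemma \ref{iter} on $[1,\frac32]$,
\begin{equation}\label{typeG}
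g_i(3/2)\geq c.
\end{equation}
If $i$ is of type D, then $\nu_i\geq|\nabla w_j|^{\delta_i}$ in $B_2$. So \eqref{low2} gives
\begin{equation}\label{typeD}
g_i(\rho')\geq c(\rho'-\rho)^Kg_j(\rho)^{\theta_i}\quad\mbox{for some }K\geq0,\ \theta_i\in[0,\kappa_i].
\end{equation}
If $i$ is of type S, then $\nu_i\geq w_i^{-\alpha_i}w_j^{\beta_i}$ in $B_1$. Since $R_k$ grows faster than every power of $1/r_k$, \eqref{seed} shows that
$$R_k^{-N/p_i^*}\|w_i\|_{p_i^*}=R_k^{-N/p_i^*}r_k^{t_i-N/p_i}\|u_i\|_{p_i^*}\leq g_i(1)$$
for large $k$. Lemma \ref{isolated}(i) and \eqref{half} then give $w_i\leq Cg_i(1)$ on half of $B_1$. Moreover, $w_j\geq cg_j(2)$ in $B_2$ by \eqref{harnack}. Hence $g_i(1)^{p_i-1+\alpha_i}\geq cg_j(2)^{\beta_i}$, and \eqref{typeD} holds in this case as well.

We conclude that $g_1(2)\geq c$ for all large $k$. If $1$ is of type G, this follows from \eqref{typeG}. If only $2$ is of type G, combine \eqref{typeG} for $i=2$ with \eqref{typeD} for $i=1$. If neither is, use \eqref{typeD} for both indices, passing through the radius $(\rho+\rho')/2$. This gives
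$$g_1(\rho')\geq c(\rho'-\rho)^{K'}g_1(\rho)^{\theta_1\theta_2}$$
with $\theta_1\theta_2<1$, and Lemma \ref{iter} applies. In every case \eqref{tozero} is contradicted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The reactions in (b) satisfy ${\rm H}$, so (a) implies (b). Lemmas \ref{nec1}--\ref{nec3} show that (b) implies (c). Lemma \ref{exist} shows that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Let $u$ be given by Lemma \ref{exist}. Only (ii) remains to be proved. Put $z:=\max\{z_1,z_2\}<1$ and
$$\tau_i:=\inf\big\{t\in(0,N/p_i]:|\nabla u_i|\in L^{N/t}_{\rm loc}(\R^N)\big\}.$$
Since $u_i$ is locally bounded away from zero, ${\rm H}$ and ${\rm C_1}$ give
\begin{equation}\label{boot}
\hat f_i\in L^{N/e}_{\rm loc}(\R^N)\quad\mbox{for all }e>z+\max\{(p_i-1)\tau_i,\eta_i\tau_j\}.
\end{equation}

We claim that $\tau_1=\tau_2=0$. If ${\rm C_3}$ holds with $t_1=t_2=0$, this follows from (i). If $\eta_1\eta_2\leq(p_1-1)(p_2-1)$, pick $d_1,d_2>0$ with $\eta_id_j\leq(p_i-1)d_i$ for both indices. Let $i$ maximize $\tau_i/d_i$, so that $\eta_i\tau_j\leq(p_i-1)\tau_i$. Suppose $\tau_i>0$. Since $z<1$, there is $t\in(0,\tau_i)$ such that $e:=(p_i-1)t+1\in(1,N)$ is allowed in \eqref{boot}. In any ball $B$ we can then write $\hat f_i={\rm div}\,G$, with $|G|\leq CI_1(\hat f_i\chi_B)\in L^{N/(e-1)}$ by \eqref{MW}. Now \eqref{iwaniec} gives $|\nabla u_i|\in L^{N/t}_{\rm loc}$, against the definition of $\tau_i$. The claim is proved.

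By \eqref{boot}, $\hat f_1,\hat f_2\in L^r_{\rm loc}(\R^N)$ for some $r>N\geq2$. The regularity results recalled in Section 2 show that $\nabla u_i$ is locally H\"older continuous and $|\nabla u_i|^{p_i-2}\nabla u_i\in W^{1,2}_{\rm loc}(\R^N)$. Integrating by parts in \eqref{weak}, the equations hold almost everywhere.
\end{proof}

\begin{rmk}
Let $\alpha_i\leq1$ and $\gamma_i<p_i-1$. Then ${\rm C_2}$--${\rm C_3}$ remain necessary if $F_i$ is replaced in (b) by the smaller function
$$s_i^{-\alpha_i}s_j^{\beta_i}+|\xi_i|^{\gamma_i}+|\xi_j|^{\delta_i},$$
which is the one appearing in \cite{GMM}. Indeed, in Lemmas \ref{nec2}--\ref{nec3} the deleted terms served only to get $g_i\geq1$ and, in \eqref{seed}, a lower bound by some power of $r_k$. Now, if $w\in\Sp_p$, $\gamma<p-1$, and $\mu>\lambda|\nabla w|^\gamma$ a.e. in $B_1$, then \eqref{low2} and Lemma \ref{iter} on $[\frac12,1]$ give $\mu(B_1)^{1/(p-1)}\geq c\lambda^{1/(p-1-\gamma)}$. This supplies both bounds. Note that our weights, unlike those of \cite{GMM}, may vanish on open sets, and the counterexamples use this freedom.
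\end{rmk}

\begin{rmk}
By Theorem \ref{main}, exponents $\alpha_i>1$ call for a further hypothesis. A moment condition on the weights is enough. Assume ${\rm H}$, let ${\rm C_1}$--${\rm C_3}$ hold with $\bar\alpha_i:=\min\{\alpha_i,1\}$ in place of $\alpha_i$, and suppose that
$$\bar a_i:=(1+|x|)^{(\alpha_i-\bar\alpha_i)\frac{N-p_i}{p_i-1}}a_i\in L^1(\R^N)\cap L^{\zeta_i}(\R^N).$$
Then \eqref{prob} has a weak solution. In fact, Lemmas \ref{auxsol}--\ref{below} need only ${\rm H}$ and ${\rm C_2}$, and they give $a_iu_{i,n}^{-\alpha_i}\leq C\bar a_iu_{i,n}^{-\bar\alpha_i}$. So \eqref{upper} holds with $\bar\alpha_i$ and $\bar a_i$. Lemmas \ref{unifest} and \ref{exist} use the upper bound in ${\rm H}$ only through \eqref{upper}. We do not claim that this moment condition is optimal.
\end{rmk}

\end{document}
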